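\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}

\newcommand{\ddb}{\sqrt{-1}\,\partial\bar\partial}
\newcommand{\dudu}{\sqrt{-1}\,\partial u\wedge\bar\partial u}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}

\title{On the openness of Chen's continuity path: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Calabi asked which K\"ahler classes contain a metric of constant scalar curvature (a cscK metric). In 2015, X.-X. Chen \cite{Chen} proposed to reach such a metric along a one-parameter family of twisted equations, and his main theorem was that solvability is an open condition in the interior of the parameter interval. In this note we give a short proof of that theorem. It rests on one observation. The average of the twisted scalar curvature does not depend on the metric, and differentiating this fact in the direction $u^2$ yields the quadratic form of the linearized equation at $u$. The whole proof is in Section~\ref{sec:def}. The sections after it treat the endpoint $t=0$ and twists of higher degree, and are not needed for Chen's theorem.

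\subsection{A brief account of the problem}

Twisted cscK metrics appeared in the work of Fine \cite{Fine} and Stoppa \cite{Stoppa}. Chen's path consists of such metrics, and it generalizes Aubin's path for K\"ahler--Einstein metrics \cite{Aubin}. Openness for $0<t<1$ was proved by Chen and independently by Hashimoto \cite{Hashimoto}, both in the spirit of LeBrun--Simanca \cite{LS}. Openness at $t=0$ is due to Hashimoto, and to Zeng \cite{Zeng} when the twisting form lies in the given K\"ahler class. Chen and Cheng \cite{CC} later used the path to show that properness of the K-energy implies the existence of a cscK metric.

\subsection{The continuity path}

Let $(M,\omega)$ be a compact connected K\"ahler manifold of complex dimension $n$, and let $\chi$ be a smooth closed positive $(1,1)$-form. A K\"ahler potential is a real function $\varphi$ with $\omega_\varphi=\omega+\ddb\varphi>0$. We write $\tr_\varphi$ for the trace with respect to $\omega_\varphi$, and set $\Delta_\varphi=\tr_\varphi\ddb$ and $R_\varphi=\tr_\varphi\Ric\omega_\varphi$. Chen's path is
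\begin{equation}\label{eq:path}
t\,(R_\varphi-\underline R)=(1-t)\,(\tr_\varphi\chi-\underline\chi),\qquad t\in[0,1],
\end{equation}
where
\[
\underline R=\frac{n[\Ric\omega]\cdot[\omega]^{n-1}}{[\omega]^n},\qquad
\underline\chi=\frac{n[\chi]\cdot[\omega]^{n-1}}{[\omega]^n}.
\]
By Stokes' theorem, these constants are the averages of $R_\varphi$ and $\tr_\varphi\chi$ with respect to $\omega_\varphi^n$, for every $\varphi$.

\begin{theo}[Openness; {\cite[Theorem 1.5]{Chen}}]\label{thm:main}
If Equation \eqref{eq:path} has a smooth solution at $t_0\in(0,1)$, then it has a smooth solution at every $t$ sufficiently close to $t_0$.
\end{theo}

\subsection{Related results}

At $t=0$ the order of the equation drops from four to two. Section~\ref{sec:zero} gives a short proof of the known answer to \cite[Question 1.6]{Chen}.

\begin{theo}[Hashimoto \cite{Hashimoto}, Zeng \cite{Zeng}]\label{thm:zero}
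If Equation \eqref{eq:path} has a smooth solution at $t=0$, then it has a smooth solution at every sufficiently small $t>0$.
\end{theo}

In Section~\ref{sec:higher} we show that both proofs apply when the equation is twisted by $\chi^k$.

\section{Discussion of the known proofs}\label{sec:known}

Like the earlier proofs, ours uses the implicit function theorem and takes its sign from Bochner's formula, as Aubin did. The inequality in Lemma~\ref{lem:pos} is already in \cite[Section 4]{Chen}. The difference lies in how that inequality is obtained and how much else is needed.

Chen integrates the linearized operator by parts, which requires the divergences of $\Ric$ and $\chi$. He then proves that the range is closed, finds the kernel at all nearby potentials, and removes a one-dimensional cokernel by a further argument. The simplest proof we know of is Hashimoto's. It puts the variation of the scalar curvature into Lichnerowicz's form, which rests on the Bianchi identity. A separate computation with wedge products shows that the twist contributes a self-adjoint operator \cite[Section 2]{Hashimoto}. The sum is then inverted as a self-adjoint elliptic operator of order four. The weighted versions \cite{HL,DJL} follow this scheme. For conical metrics, Zhang--Zhou \cite[Section 9]{ZZ} apply the implicit function theorem to a coupled second order system.

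Here the test function $u^2$ replaces both divergence computations, so that neither $\Ric$ nor $\chi$ is differentiated in the proof of Lemma~\ref{lem:pos}. The proof of Theorem~\ref{thm:main} uses no Bianchi identity, no Lichnerowicz operator, no self-adjointness of the linearization, and no elliptic theory beyond order two. The test function is borrowed from diffusion theory, where it produces the Dirichlet form from an invariant measure (the \emph{carr\'e du champ} identity, cf.\ \cite{BGL}). We have not seen it used for this problem. Working modulo constants and comparing with $\Delta^2$ are standard devices.

At $t=0$, Hashimoto and Zeng construct approximate solutions of high order, to make up for estimates that degenerate as $t\to0$. We avoid this by weighting derivatives with powers of the parameter, an old idea in linear theory (cf.\ \cite{AV}).

Besides the implicit function theorem in Banach spaces, Theorem~\ref{thm:main} needs only the following textbook facts (cf.\ \cite[Chapters 5 and 6]{GT}). Throughout, $\Delta$ is the Laplacian of $\omega$, the exponent $\alpha\in(0,1)$ is fixed, and a subscript $0$ on a function space means zero average with respect to $\omega^n$.
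\begin{enumerate}
\item[(A)] \emph{Schauder theory.} For $m\ge0$, the map $\Delta:C_0^{m+2,\alpha}\to C_0^{m,\alpha}$ is an isomorphism. A $C^2$ solution of a linear second order elliptic equation with coefficients and right hand side in $C^{m,\alpha}$ is locally in $C^{m+2,\alpha}$.
\item[(B)] \emph{Fredholm alternative.} If the sum of an isomorphism of Banach spaces and a compact operator is injective, then it is an isomorphism.
\end{enumerate}

\section{Deformation}\label{sec:def}

Set $s=t/(1-t)\in[0,\infty)$ and
\begin{equation}\label{eq:S}
S(\varphi,s)=\tr_\varphi\chi-sR_\varphi
=\tr_\varphi(\chi-s\Ric\omega)+s\,\Delta_\varphi\log\frac{\omega_\varphi^n}{\omega^n}.
\end{equation}
With $c_s=\underline\chi-s\underline R$, we have
\begin{equation}\label{eq:avg}
\int_M\big(S(\varphi,s)-c_s\big)\,\omega_\varphi^n=0
\end{equation}
for every smooth potential, and hence by approximation for every $C^4$ potential. So Equation \eqref{eq:path} says exactly that $S(\varphi,s)$ is constant.

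Suppose there is a solution at $s_0\ge0$. Take it as the background metric $\omega$, so that $S(0,s_0)=c_{s_0}$. By \eqref{eq:S}, the linearization of $S(\cdot,s_0)$ at $\varphi=0$ is
\[
Lu=s_0\Delta^2u-\langle\theta,\ddb u\rangle,\qquad\theta=\chi-s_0\Ric\omega,
\]
where $\langle\beta,\gamma\rangle=\beta_{j\bar i}\gamma_{i\bar j}$ in a unitary frame. From now on, integrals are over $M$ with respect to $\omega^n$.

\begin{lem}\label{lem:pos}
For every real $u\in C^4(M)$,
\[
\int Lu=0\qquad\text{and}\qquad\int u\,Lu\ \ge\ \int\langle\chi,\dudu\rangle .
\]
\end{lem}

\begin{proof}
Differentiate \eqref{eq:avg}, with $s=s_0$, at $\varphi=0$ in a direction $v$. Since $S(0,s_0)-c_{s_0}=0$, the variation of the volume form does not contribute, and we get $\int Lv=0$. Equivalently, $\int\langle\theta,\ddb v\rangle=0$. For $v=u^2/2$ this reads
\[
-\int u\,\langle\theta,\ddb u\rangle=\int\langle\theta,\dudu\rangle .
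\]
Hence
\[
\int u\,Lu=\int\langle\chi,\dudu\rangle
+s_0\int\Big((\Delta u)^2-\langle\Ric\omega,\dudu\rangle\Big).
\]
The last integral equals $\int|u_{,\bar i\bar j}|^2\ge0$. This is Bochner's formula: multiply the Ricci identity $u_{,\bar i\bar jj}=(\Delta u)_{,\bar i}+R_{j\bar i}\,u_{,\bar j}$ by $-u_{,i}$ and integrate by parts.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Now $s_0>0$. Let $\pi$ subtract from a function its average with respect to $\omega^n$. The expression \eqref{eq:S} is polynomial in $s$, the inverse of the metric $\omega_\varphi$, and the derivatives of $\varphi$ of order at most four. So $\pi S$ is a smooth map from a neighborhood of $(0,s_0)$ in $C_0^{4,\alpha}\times\mathbb R$ to $C_0^{0,\alpha}$. It vanishes at $(0,s_0)$, and its derivative in $\varphi$ there is $\pi L=L$.

Since $\chi>0$, Lemma~\ref{lem:pos} shows that $L:C_0^{4,\alpha}\to C_0^{0,\alpha}$ is injective. By (A), $s_0\Delta^2$ is an isomorphism between these spaces. The difference $L-s_0\Delta^2$ has order two, so it is compact by Arzel\`a--Ascoli. By (B), $L$ is an isomorphism. The implicit function theorem therefore gives, for each $s>0$ near $s_0$, a potential $\varphi\in C^{4,\alpha}$ with $S(\varphi,s)$ constant.

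Smoothness follows by the usual bootstrap. Suppose $\varphi\in C^{m,\alpha}$ with $m\ge4$, and let $F=\log(\omega_\varphi^n/\omega^n)$. The coefficients of $\Delta_\varphi$ lie in $C^{m-2,\alpha}$, and by \eqref{eq:S} so does $\Delta_\varphi F$. Thus $F\in C^{m,\alpha}$ by (A). Locally $\omega_\varphi=\ddb\psi$ and $\log\det(\psi_{i\bar j})=F+\log\det g$, where $g$ is the matrix of $\omega$. Differentiating along any real coordinate $x$ gives $\Delta_\varphi(\partial_x\psi)=\partial_x(F+\log\det g)$, so $\partial_x\psi\in C^{m,\alpha}$ by (A). Hence $\varphi\in C^{m+1,\alpha}$, and $\varphi$ is smooth by induction.
\end{proof}

\section{Deformation at $t=0$}\label{sec:zero}

Now let $s_0=0$, so that $\tr_\omega\chi$ is constant and $Lu=-\langle\chi,\ddb u\rangle$. Give the Sobolev space $H_0^j$ the norm $\|u\|_j=\|(-\Delta)^{j/2}u\|_{L^2}$, and fix $m=n+1$. We use two more standard facts (cf.\ \cite{Taylor}).
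\begin{enumerate}
\item[(C)] $H^m$ is a Banach algebra, $H^{m+j}\subset C^{j,\alpha}$, and the inclusions $H^{j+1}\subset H^j$ are compact.
\item[(D)] \emph{G\aa rding's inequality.} If $Q$ is a real differential operator of order $2j$ with smooth coefficients and positive principal symbol, then there are $c,C>0$ such that $\int u\,Qu\ge c\|u\|_j^2-C\|u\|_0^2$ for all smooth $u$ of zero average.
\end{enumerate}

\begin{lem}\label{lem:unif}
For $s>0$, the operator $L_s=s\Delta^2+L:H_0^{m+4}\to H_0^m$ is an isomorphism, and
\[
\|u\|_{m+2}+\sqrt s\,\|u\|_{m+3}+s\|u\|_{m+4}\le C\|L_su\|_m
\]
with $C$ independent of $s$.
\end{lem}

\begin{proof}
By density, it suffices to prove the estimate for smooth $u$. Put $f=L_su$. Lemma~\ref{lem:pos} gives $c\|u\|_1^2\le\int uf$, so $\|u\|_0\le C\|f\|_0$ by the Poincar\'e inequality. Next pair $f$ with $(-\Delta)^{m+1}u$ and apply (D) to $Q=(-\Delta)^{m+1}L$, which does not depend on $s$. We get
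\[
s\|u\|_{m+3}^2+c\|u\|_{m+2}^2\le\|f\|_m\|u\|_{m+2}+C\|u\|_0^2 .
\]
This bounds the first two terms. For the third, $s\|u\|_{m+4}=\|f-Lu\|_m\le C\|f\|_m$. In particular $L_s$ is an injective compact perturbation of the isomorphism $s\Delta^2$, and (B) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:zero}]
Let $h=\ddb\varphi$, let $G=(g+h)^{-1}$, and let $\nabla$ be the connection of $\omega$. Expanding \eqref{eq:S} gives
\[
S(\varphi,s)=G^{i\bar j}(\chi_{i\bar j}-sR_{i\bar j})
+G^{i\bar j}G^{p\bar q}\,(s\nabla_{\bar j}\nabla_ih_{p\bar q})
-G^{i\bar j}G^{p\bar b}G^{a\bar q}\,(\sqrt s\,\nabla_ih_{p\bar q})(\sqrt s\,\nabla_{\bar j}h_{a\bar b}).
\]
So $\varphi$ enters only through $J_s\varphi=(h,\sqrt s\,\nabla h,s\nabla^2h)$, which is exactly what Lemma~\ref{lem:unif} controls. On the right hand side, replace $J_s\varphi$ by an arbitrary triple $w=(w_0,w_1,w_2)$ of real tensors of the same types and of class $H^m$. Then take the real part and apply $\pi$. By (C), this defines a smooth map $N(w,s)$ with values in $H_0^m$, on a neighborhood of $(0,0)$ where $\omega+w_0>0$. With $A=D_wN(0,0)$, it satisfies
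\[
N(J_s\varphi,s)=\pi S(\varphi,s),\qquad N(0,0)=0,\qquad AJ_s=L_s .
\]

Put $T_s=J_sL_s^{-1}$. Then $AT_s$ is the identity of $H_0^m$, and by Lemma~\ref{lem:unif} we have $\|T_s\|\le K$ with $K$ independent of $s$. The map $\Phi_s(f)=f-N(T_sf,s)$ has derivative
\[
D\Phi_s(f)=\big(A-D_wN(T_sf,s)\big)\,T_s .
\]
Since $D_wN$ is continuous, there is $r>0$ such that $\Phi_s(f)$ is defined and $\|D\Phi_s(f)\|\le\frac12$ whenever $\|f\|_m\le r$ and $0<s\le r$. For small $s$ we also have $\|\Phi_s(0)\|_m=\|N(0,s)\|_m\le r/2$. Thus $\Phi_s$ is a contraction of the closed ball of radius r, and it has a fixed point $f$. The function $\varphi=L_s^{-1}f\in H^{m+4}\subset C^{4,\alpha}$ is then a K\"ahler potential with $\pi S(\varphi,s)=0$. It is smooth by the last paragraph of Section~\ref{sec:def}.
\end{proof}

\section{Twisting by a form of higher degree}\label{sec:higher}

For $1\le k\le n$, Chen also considered the path
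\begin{equation}\label{eq:higher}
t\,(R_\varphi-\underline R)=(1-t)\,(\tau_\varphi-\underline\tau),\qquad
\tau_\varphi=\frac{\chi^k\wedge\omega_\varphi^{n-k}}{\omega_\varphi^n},\qquad
\underline\tau=\frac{[\chi]^k\cdot[\omega]^{n-k}}{[\omega]^n}.
\end{equation}
The following is stated in \cite[Theorem 6.3]{Chen} without a separate proof. For $k=n$ and $t=0$, Sha \cite[Section 2.2]{Sha} points out that the results of Hashimoto and Zeng do not apply directly.

\begin{theo}
The set of $t\in[0,1)$ for which Equation \eqref{eq:higher} has a smooth solution is open in $[0,1)$.
\end{theo}

\begin{proof}
Take a solution as the background metric, and set $S(\varphi,s)=\tau_\varphi-sR_\varphi$. Then \eqref{eq:avg} holds with $c_s=\underline\tau-s\underline R$. We have $\tau_\varphi=\binom nk^{-1}\sigma_k(G\chi)$, where $\sigma_k$ is the $k$th elementary symmetric function of the eigenvalues. So $\tau_\varphi$, like $\tr_\varphi\chi$, is a polynomial in $G$ with smooth coefficients. Its linearization at $\varphi=0$ is $-\langle P,\ddb u\rangle$ for a smooth real $(1,1)$-form $P$. In a unitary frame where $\chi$ is diagonal with entries $\lambda_i>0$, the form $P$ is diagonal with entries $\binom nk^{-1}\partial\sigma_k/\partial\lambda_i>0$.

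The form $P$ need not be closed. However, Sections~\ref{sec:def} and \ref{sec:zero} used the closedness of $\chi$ only to obtain \eqref{eq:avg}. They therefore apply word for word, with $\tau_\varphi$ in place of $\tr_\varphi\chi$, and with $P$ in place of $\chi$ in $\theta$, in $L$ and in Lemma~\ref{lem:pos}.
\end{proof}

\end{document}
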